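\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\EK}{\mathcal E}
\newcommand{\FC}{\mathcal FC_{\mathrm b}}
\newcommand{\I}{\mathcal I}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\XX}{\mathbf X}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\quad$\square$\vspace{2mm}}

\begin{document}

\begin{center}{\Large\bf Uniqueness of equilibrium Kawasaki dynamics\\ of continuous particle systems}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
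\begin{center}{\bf Abstract}\end{center}
\noindent We prove that the equilibrium Kawasaki dynamics in continuum is determined by the explicit action of its generator on cylinder functions. This holds for the whole standard family of rates, indexed by $s\in[0,1]$, both for bounded pair potentials and for potentials of Lennard-Jones type. The potential and the jump kernel may have tails of order $|x|^{-d-\delta}$ for any $\delta>0$. The potential may be attractive, and there is no restriction on activity or temperature. For bounded potentials and all $s$, and for singular potentials and small $s$, the generator is moreover essentially self-adjoint on cylinder functions. An example shows that the hypotheses of the existence theorem alone do not imply this.}

\section{Introduction}

In a lattice gas on $\mathbb Z^d$, the Kawasaki dynamics moves particles to vacant sites at rates which depend on the surrounding configuration. If the rates are bounded and depend summably on distant sites, then local functions form a core for the generator. The formal expression of the generator therefore determines the process, see \cite{Liggett}.

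For particles in a continuous space $X$, the standard expression is
\begin{equation}\label{gen}
(LF)(\gamma)=\sum_{x\in\gamma}\int_X a(x,y)\,e^{sE(x,\gamma\setminus x)-(1-s)E(y,\gamma\setminus x)}\big(F(\gamma\setminus x\cup y)-F(\gamma)\big)\,dy.
\end{equation}
Here $a$ is a symmetric kernel, $s\in[0,1]$, and $E(x,\gamma)=\sum_{v\in\gamma}\phi(x,v)$ for a pair potential $\phi$. These rates are in general unbounded. They can grow exponentially with the number of nearby particles, and for singular $\phi$ and $s>0$ they have only finitely many moments.

In \cite[Theorem~3.1]{KLR}, Kondratiev, Lytvynov and R\"ockner constructed a Hunt process $\mathbf M$ for \eqref{gen} which is symmetric with respect to a given Gibbs measure $\mu$. They showed that it is the only Hunt process with invariant measure $\mu$ which solves the martingale problem on the \emph{whole} domain of the generator of its Dirichlet form. This domain is not explicit, so the theorem leaves open whether \eqref{gen} determines the process.

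Cores are known for two related dynamics: the Glauber dynamics with $s=0$ and $\phi\ge0$ \cite{KL}, and the gradient diffusion with a smooth potential \cite{CPY}. For other Glauber generators, finding a core is posed as an open problem in \cite{LP}. For hopping particles, Kozitsky and R\"ockner \cite{KR1} proved that the martingale problem is well posed among sub-Poissonian states when $s=0$ and $\phi\ge0$; a two-component model is treated in \cite{KR2}. Esaki and Tanemura \cite{ET} obtained pathwise uniqueness for labelled particles with a different family of rates, by a method based on tail triviality. We know of no core for \eqref{gen} with interaction, and of no uniqueness theorem for it with $s>0$ or with an attractive potential.

The aim of this paper is to prove the following, for polynomially decaying $a$ and $\phi$ and for every Gibbs measure satisfying the Ruelle bound.
\begin{itemize}
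\item Let $\phi$ be bounded or of Lennard-Jones type, and let $s\in[0,1]$. Then $\mathbf M$ is the only Hunt process with invariant measure $\mu$ which solves the martingale problem for \eqref{gen} on \emph{cylinder functions}. The domain of its Dirichlet form consists of all square-integrable functions of finite energy.
\item Let $\phi$ be bounded and $s\in[0,1]$, or let $\phi$ have an arbitrary repulsive singularity and $s$ be small (in particular, $s=0$). Then $L$ is essentially self-adjoint on cylinder functions, and uniqueness holds without assuming the Markov property or stationarity.
\end{itemize}

The paper is organized as follows. Section~\ref{s2} contains the assumptions. In Section~\ref{s3}, we solve the resolvent equation in a ball with the outside particles frozen. The minimal energy is bounded and monotone in the radius, so for some radius the solution has little energy near the boundary. In Section~\ref{s4}, we deduce that it also depends little on the frozen particles, which gives essential self-adjointness. The gain is a power of the radius, and it outweighs the largest rate in the ball. In Section~\ref{s5}, we handle Lennard-Jones singularities by freezing whole clusters of close particles and using a Hardy inequality. The main theorem is proved in Section~\ref{s6}, and Section~\ref{s7} gives examples.

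We conclude with some remarks. Forms with frozen exterior are the analog of the lower Dirichlet forms used for interacting Brownian motions in \cite{KOT}. Proving uniqueness through gradient bounds for approximate resolvents is a standard scheme, see \cite{Eberle}. Choosing a shell of small energy is De Giorgi's slicing device, and \eqref{boch} below is a form of the coercivity identity of \cite{KL}, see also \cite{BCDP}.

Our results are not optimal in two respects. We need a power $\delta>0$ of decay beyond integrability. Also, for singular potentials $L$ maps cylinder functions into $L^2(\mu)$ for all $s\le1/2$, but we obtain essential self-adjointness only for very small $s$. Finally, all our processes have laws absolutely continuous with respect to $\mu$ at each time, so the non-equilibrium theorem of \cite{KR1} is not contained in ours.

\section{Gibbs measures and the Kawasaki form}\label{s2}

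Let $X$ be a connected, oriented, complete Riemannian manifold with volume measure $m$. We write $|x-y|$ for the distance, fix $o\in X$, and put $|x|=|x-o|$. The open balls are $B(x,r)$ and $B_r=B(o,r)$. We fix an activity $z>0$ and write $dx$ for $z\,m(dx)$. Let $\Gamma$ be the space of locally finite subsets of $X$, with the vague topology.

Let $a:X^2\to[0,\infty)$ and $\phi:X^2\to(-\infty,\infty]$ be symmetric and measurable, with $\phi$ finite off the diagonal. Fix $d,b\ge1$, $r_0>0$, $\delta\in(0,1]$, and put $\psi(x,y)=(1+|x-y|)^{-d-\delta}$. We always assume:
\begin{description}
\item[(G)] ({\it Volume growth}) $m(B(x,1))\ge b^{-1}$ and $m(B(x,r))\le br^d$ for $x\in X$, $r\ge1$.
\item[(T)] ({\it Tails}) $a\le b\psi$ and $\phi\ge-b\psi$ everywhere, and $\phi(x,y)\le b\psi(x,y)$ if $|x-y|\ge r_0$.
\end{description}
Each result will require, in addition, one of the following two conditions.
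\begin{description}
\item[(M)] ({\it Moments}) With $q=240(d+1)^2\delta^{-2}$,
$$\sup_x\int_{B(x,r_0)}e^{(qs-1)\phi(x,y)}\,dy<\infty.$$
\item[(LJ)] ({\it Lennard-Jones type}) $X=\R^d$, $r_0\le1$, and there is $\alpha>d$ such that, for $|x-y|<r_0$,
$$b^{-1}|x-y|^{-\alpha}\le\phi(x,y)\le b|x-y|^{-\alpha},\qquad a(x,y)\ge b^{-1}.$$
\end{description}
Condition (M) holds for all $s$ if $\phi$ is bounded, and for all $\phi$ if $s\le1/q$. Condition (LJ) does not involve $s$.

Constants $C$ may depend on all of these data and on $\mu$. We shall freely use
$$\int_{|y-x|\ge r}\psi(x,y)\,dy\le C(1+r)^{-\delta},\qquad\int\psi(x,y)\psi(y,v)\,dy\le C\psi(x,v),$$
and the fact that $\psi(x,v)\le C\psi(x',v)$ for $|x-x'|\le1$.

Put $p_x(\gamma)=e^{-E(x,\gamma)}$ and $\kappa(x,y)=e^{-\phi(x,y)}$. An omitted argument is always $\gamma$. Let $\mu$ be a Gibbs measure, that is, a probability measure on $\Gamma$ whose expectation $\E$ satisfies the Georgii--Nguyen--Zessin identity
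\begin{equation}\label{gnz}
\E\sum_{x\in\gamma}\Phi(x,\gamma\setminus x)=\E\int p_x\,\Phi(x,\gamma)\,dx,\qquad\Phi\ge0.
\end{equation}
We assume that its correlation functions satisfy the Ruelle bound $k_\mu^{(n)}\le\xi^n$. Then
\begin{equation}\label{exp}
\E\exp\sum_{v\in\gamma}f(v)\le\exp\Big(C\int(e^f-1)\,dx\Big),\qquad f\ge0.
\end{equation}
In particular, $\Theta(\gamma):=\sum_{v\in\gamma}\psi(o,v)$ and $\log^+p_x$ have all exponential moments, uniformly in $x$. We work on the set $\Gamma_*=\{\Theta<\infty\}$ of full measure, where $0<p_x<\infty$ for $x\notin\gamma$. For $r\ge1$, let $S_r(\gamma)=\sup_{y\in B_{r+1}}\sum_{v\in\gamma}\psi(y,v)$. Averaging over unit balls and using (G) and \eqref{exp}, we get
\begin{equation}\label{S}
|\gamma\cap B_r|\le Cr^dS_r,\qquad\E e^{tS_r}\le C_tr^d\quad(t>0).
\end{equation}
Note that $p_y\le e^{bS_r}$ for $y\in B_{r+1}$.

We describe a jump in two ways. If $\gamma$ is the configuration of the particles which stay put, we write
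\begin{gather*}
c_{xy}=a(x,y)p_x^{-s}p_y^{1-s},\qquad\pi_{xy}=p_xc_{xy}=a(x,y)(p_xp_y)^{1-s},\\
D_xF=F(\gamma\cup x)-F(\gamma),\qquad\nabla_{xy}F=D_yF-D_xF.
\end{gather*}
If $\gamma$ is the configuration before the jump $e=(x,y)$, so that $x\in\gamma$, we write $\gamma^e=\gamma\setminus x\cup y$, $c_e=c_{xy}(\gamma\setminus x)$, $\nabla_eF=F(\gamma^e)-F(\gamma)$, and $\sum_e$ for $\sum_{x\in\gamma}\int dy$. In both cases $\psi_e(v)=\psi_{xy}(v)=\psi(v,x)+\psi(v,y)$.

For a set $A$ of jumps which is closed under reversal, let
$$L_AF=\sum_{e\in A}c_e\nabla_eF,\qquad\EK_A(F)=\frac12\,\E\sum_{e\in A}c_e(\nabla_eF)^2=\frac12\,\E\iint_A\pi_{xy}(\nabla_{xy}F)^2dx\,dy.$$
We drop $A$ when it contains all jumps. Since $\pi_{xy}$ is symmetric,
\begin{equation}\label{ibp}
\EK_A(F,G)=-\la L_AF,G\ra
\end{equation}
for bounded $F,G$ with $\E\sum_{e\in A}c_e|\nabla_eF|<\infty$. Here $\la F,G\ra=\E[FG]$, and $\|\cdot\|_r$ will denote the norm of $L^r(\mu)$. By Fatou's lemma,
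$$W=\{F\in L^2(\mu):\EK(F)<\infty\}$$
is a Hilbert space with the product $\EK_1=\EK+\la\cdot,\cdot\ra$. The truncations $(-n)\vee F\wedge n$ of $F\in W$ converge to $F$ in $W$.

Let $\FC$ be the set of cylinder functions $g(\la\varphi_1,\gamma\ra,\dots,\la\varphi_N,\gamma\ra)$, where $g\in C_{\mathrm b}(\R^N)$, $\varphi_i\in C_0(X)$ and $\la\varphi,\gamma\ra=\sum_{x\in\gamma}\varphi(x)$. Since $\E\pi_{xy}\le Ca(x,y)$, the jumps with an end in a given ball have an integrable total rate. So $\FC\subset W$ and $L\FC\subset L^1(\mu)$. Let $D(\EK)$ be the closure of $\FC$ in $W$, and let $H$ be the generator of $(\EK,D(\EK))$. The hypotheses of \cite[Theorem~3.1]{KLR} are satisfied (the form there is $2\EK$), and we have:

\begin{theorem}[\cite{KLR}]
There is a conservative Hunt process $\mathbf M=(\XX_t,\mathbf P_\gamma)$ on $\Gamma$ whose transition semigroup on $L^2(\mu)$ is $e^{-tH}$.
\end{theorem}

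A function is \emph{local} if it is bounded, measurable, and depends only on $\gamma\cap B_r$ for some $r$. For fixed $r$, bounded pointwise convergence of such functions implies convergence in $W$. By the monotone class theorem, all local functions belong to $D(\EK)$.

\section{Finite-volume resolvents}\label{s3}

In Sections~\ref{s3}--\ref{s5}, $F$ is a fixed local function with $|F|\le1$, $R$ is large, and
$$M=R^{2(d+2)/\delta},\qquad K=R^{\delta/40},\qquad\theta=R^{-\delta/2}=K^{-20}.$$
Constants $C$ may depend on $F$, but not on $R$.

Suppose that we are given sets $\Lambda_\tau(\gamma)\subset B_\tau$, $R\le\tau\le2R$, which increase with $\tau$ and depend measurably on $\gamma\cap B_{3R}$ only. We call the jump from $\gamma\cup x$ to $\gamma\cup y$ \emph{active} if $x,y\in\Lambda_\tau(\gamma)$. Let $L_\tau$ and $\EK_\tau$ correspond to the active jumps. Put $V=\sum_{e\in B_{2R}^2}c_e$, so that $\|V\|_1\le CR^d$.

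\begin{lem}\label{res}
For each $\tau$ there is a function $u=u^\tau$ with $|u|\le1$ and $u-L_\tau u=F$ $\mu$-a.e. It is the $L^2$-limit of functions $u_j$ on $\Gamma_*$ such that $|u_j|\le1$, $u_j(\gamma\cap B_n)\to u_j(\gamma)$ as $n\to\infty$, and
\begin{equation}\label{lip}
|u_j(\gamma)-u_j(\gamma')|\le CZ_j(\gamma)\,\Theta(\gamma\triangle\gamma')\quad\text{if }|\gamma\triangle\gamma'|\le2.
\end{equation}
Here $Z_j\le C_{j,R}\,e^{C\Theta}$, and $\|Z_j\|_r\le R^{d+1}+\|V\|_r$ for $r\ge1$.
\end{lem}

\pf Let $\Gamma_j=\{\gamma:V(\gamma\cap B_{3R})\le j\}$. Define $L^{(j)}$ by deleting from $L_\tau$ all jumps which start or end outside $\Gamma_j$. For $x\in B_{2R}$ and $v\notin B_{3R}$ we have $|\phi(x,v)|\le C\psi(o,v)$. So if $\gamma$ and $\gamma'$ agree in $B_{3R}$, the rates of a jump within $B_{2R}$ differ by a factor of at most $e^{C\Theta(\gamma\triangle\gamma')}$. In particular, $V\one_{\Gamma_j}\le je^{C\Theta(\gamma\setminus B_{3R})}$.

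Thus, for fixed $\gamma\setminus B_{3R}$, $L^{(j)}$ is a bounded jump generator, and $(1-L^{(j)})^{-1}$ is a $\mu$-symmetric Markov kernel on $\Gamma_*$. Put
$$u_j=(1-L^{(j)})^{-1}F,\qquad Z_j=R^{d+1}+(1-L^{(j)})^{-1}(V\one_{\Gamma_j}).$$
The bounds on $Z_j$ follow. If $\gamma,\gamma'$ agree in $B_{3R}$, the resolvent identity gives
$$|u_j(\gamma)-u_j(\gamma')|\le2\big(e^{C\Theta(\gamma\triangle\gamma')}-1\big)Z_j(\gamma).$$
This yields the convergence as $n\to\infty$, and \eqref{lip} for such pairs. For the other pairs $R^{d+1}\Theta(\gamma\triangle\gamma')\ge1/C$, so \eqref{lip} is trivial.

Finally, $(1-L_\tau)u_j=F+f_j$ with $\|f_j\|_1\le4\E[V\one_{\Gamma_j^c}]\to0$. By \eqref{ibp}, $\|u_i-u_j\|_2^2\le2\|f_i-f_j\|_1$. So $u_j$ converges to some $u$, and $L_\tau u_j\to L_\tau u$ in $L^1(\mu)$ by dominated convergence.\qed

Let $w(x)=(1+(\tau-|x|)^+)^{-\delta}$. Then $w(x)\le Cw(y)$ for $|x-y|\le1$, and
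\begin{equation}\label{w}
\int w(y)\psi(y,x)\,dy\le Cw(x),\qquad\int_{|x|\vee|y|\ge\tau-1}a(x,y)\,dy\le Cw(x).
\end{equation}

\begin{lem}\label{shell}
There is $\tau\in[R,2R]$ such that $u=u^\tau$ satisfies
\begin{equation}\label{sh}
\E\iint_{\Lambda_\tau^2}w(x)\pi_{xy}(\nabla_{xy}u)^2dx\,dy\le C\theta,\qquad\int w(x)\I(x)\,dx\le C\theta,
\end{equation}
where $\I(x)=\E\sum_{e\text{ \rm active}}c_e\psi_e(x)(\nabla_eu)^2$.
\end{lem}

\pf By \eqref{ibp}, $\EK_\tau(u^\tau)\le1$, and $u^\tau$ minimizes
$$J_\tau(G)=\|G\|_2^2+\EK_\tau(G)-2\la F,G\ra$$
among bounded functions. The minimum $J_\tau^*$ lies in $[-1,0]$. Let $\ell=R^{1/2}$. For $\tau=R+i\ell$, $1\le i\le\ell$,
$$\EK_\tau(u^\tau)-\EK_{\tau-\ell}(u^\tau)=J_\tau^*-J_{\tau-\ell}(u^\tau)\le J_\tau^*-J_{\tau-\ell}^*.$$
The right-hand sides add up to at most $1$, so one of them is at most $2/\ell\le2\theta$. The jumps counted in $\EK_{\tau-\ell}$ have both ends in $B_{\tau-\ell}$, where $w\le\theta$. This gives the first bound. The second follows from it by \eqref{w}.\qed

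From now on, $\tau$ and $u$ are as in Lemma~\ref{shell}, and $g_x=D_xu$. By \eqref{gnz}, the equation for $u$ also holds at $\gamma\cup\eta$ for almost all finite sets $\eta$ and $\mu$-a.e.\ $\gamma$.

\section{Essential self-adjointness}\label{s4}

In this section we assume (M) and take $\Lambda_\tau=B_\tau$. Let
$$Q_r(\gamma)=\max\Big\{e^{bS_r},\ \max_{x\in\gamma\cap B_r}\exp\Big(s\sum_{v\in\gamma\setminus x}\phi^+(x,v)\Big)\Big\}.$$
This function increases with $\gamma$, and $c_e\le a(x,y)Q_r^2$ for $e=(x,y)\in B_r^2$. Bound the inner maximum by a sum, apply \eqref{gnz}, and then apply \eqref{exp} to $f=(qs\phi^+-\phi)^+(x,\cdot)$. By (M) and \eqref{S}, we get
\begin{equation}\label{Q}
\E Q_r^q\le Cr^d.
\end{equation}

\begin{lem}\label{far}
We have $\|V\|_4\le CR^{d+1}$, $\sum_ec_e\psi_e(o)\in L^4(\mu)$, and
$$\Big\|\sum_{e\notin B_M^2}c_e\psi_e(o)\Big\|_4\le CM^{-\delta/2}.$$
\end{lem}

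\pf By \eqref{Q}, $\|Q_r^3\|_4\le Cr^{\delta/2}$. By \eqref{S}, $V\le CR^dQ_{2R}^3$, which gives the first bound. If $e=(x,y)\in B_{2r}^2\setminus B_r^2$, then $|x|\wedge|y|\ge r/2$ or $|x-y|\ge r/2$. Hence
$$\psi(x,y)\psi_e(o)\le Cr^{-d-\delta}\big(\psi(x,y)+\psi_e(o)\big).$$
So these jumps contribute at most $Cr^{-\delta}Q_{2r}^3$ to $\sum_ec_e\psi_e(o)$. Now sum over dyadic $r$.\qed

\begin{lem}\label{main}
For $A=B_M^2\setminus B_\tau^2$, we have $\|L_Au\|_2^2\le CK^{18}\theta$.
\end{lem}

\pf We add to $\gamma$ a set $\eta=\{x\}$ or $\eta=\{x,x'\}$ in $B_M$. Put $p_\eta=p_x(\gamma)$ or $p_\eta=p_x(\gamma)p_{x'}(\gamma\cup x)$ respectively, and
$$\E_1\Phi=\E\int_{B_M}p_\eta\Phi\,dx,\qquad\E_2\Phi=\E\iint_{B_M^2}p_\eta\Phi\,dx\,dx'.$$
Let $Q=Q_M(\gamma\cup\eta)$. By \eqref{gnz}, \eqref{S}, \eqref{Q} and the choice of $q$,
$$\E_i\big[Q^{10}\one_{\{Q>K\}}\big]\le CM^{3d}K^{12-q}\le C\theta,\qquad i=1,2.$$
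Each integrand below which contains a power of $Q$ is at most $CQ^{10}$. So, with an error $C\theta$, we may restrict it to $\{Q\le K\}$. There we may replace $Q$ by $K$, and each factor of $p_\eta$ by $K$ as well. We do this without further comment.

For a jump $e=(v,y)$ of a particle $v\in\gamma$, let $c_e^\eta=c_e(\gamma\cup\eta)$. Then
$$c_e^x=c_e(1+\rho_e^x),\qquad c_e^{xx'}=c_e^x(1+\rho_e^{x'}),\qquad\rho_e^x=\kappa(x,v)^{-s}\kappa(x,y)^{1-s}-1.$$
In this proof $\sum_e$ runs over $e\in B_\tau^2$. By (T),
\begin{equation}\label{pt}
|\rho_e^x|\le CQ\psi_e(x),\qquad\sum_ec_e^{\eta'}\psi_e(x)\le CQ^3\qquad(x\in\eta,\ \eta'\subset\eta).
\end{equation}
The measure $p_\eta\mu$ satisfies \eqref{gnz} with $p_v(\gamma\cup\eta)$ in place of $p_v$. So $L^\eta=\sum_ec_e^\eta\nabla_e$ is symmetric for it, and for bounded $G$,
\begin{equation}\label{en}
\E\Big[p_\eta\Big(G^2+\sum_ec_e^\eta(\nabla_eG)^2\Big)\Big]\le2\,\E\big[p_\eta\,(G-L^\eta G)^2\big].
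\end{equation}

For $A'=A$ or $A'=B_\tau^2$, let
$$U_x^{A'}=\int\one_{A'}(x,y)c_{xy}\nabla_{xy}u\,dy,\qquad a_{A'}(x)=\int\one_{A'}(x,y)a(x,y)\,dy.$$
We have
$$D_{x'}U_x^{A'}=\int\one_{A'}\big[c_{xy}(\gamma\cup x')\nabla_{xy}g_{x'}+c_{xy}\rho_{xy}^{x'}\nabla_{xy}u\big]dy.$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{U}
(U_x^{A'})^2\le Q^2a_{A'}(x)\int\one_{A'}c_{xy}(\nabla_{xy}u)^2dy,\qquad(D_{x'}U_x^{A'})^2\le CQ^4a_{A'}(x)Y_{xx'}^{A'},
\end{equation}
where
$$Y_{xx'}^{A'}=\int\one_{A'}\big[c_{xy}(\gamma\cup x')(\nabla_{xy}g_{x'})^2+c_{xy}\psi_{xy}(x')(\nabla_{xy}u)^2\big]dy.$$
We write $T=U^{B_\tau^2}$ and $U=U^A$.

\smallskip
{\it Step 1: first differences.} Applying $D_x$ to $u-L_\tau u=F$, we get
$$(1-L^x)g_x=D_xF+\sum_ec_e\rho_e^x\nabla_eu+T_x.$$
The first term vanishes for $x$ outside a fixed ball, and $w\le C\theta$ on that ball. By \eqref{pt}, the square of the second is at most $CQ^5\sum_ec_e\psi_e(x)(\nabla_eu)^2$. The third is bounded by \eqref{U}. So \eqref{en} and \eqref{sh} give
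\begin{equation}\label{one}
\E_1\Big[w(x)\Big(g_x^2+\sum_ec_e^x(\nabla_eg_x)^2\Big)\Big]\le CK^6\theta.
\end{equation}

{\it Step 2: second differences.} For $g_{xx'}=D_xD_{x'}u$, we get in the same way
\begin{align*}
(1-L^{xx'})g_{xx'}={}&D_xD_{x'}F+\sum_ec_e^x\rho_e^{x'}\nabla_eg_x+\sum_ec_e^{x'}\rho_e^x\nabla_eg_{x'}\\
&+\sum_ec_e\rho_e^x\rho_e^{x'}\nabla_eu+D_{x'}T_x+D_xT_{x'}.
\end{align*}
We square each term, multiply by $w(x)w(x')$ and apply $\E_2$.
\begin{itemize}
\item The first term gives $C\theta$.
\item The square of the second is at most $CQ^5\sum_ec_e^x\psi_e(x')(\nabla_eg_x)^2$. Integrating in $x'$ and using \eqref{one}, we get $CK^{12}\theta$. The third term is symmetric to it.
\item The square of the fourth is at most $CQ^7\sum_ec_e\psi_e(x)\psi_e(x')(\nabla_eu)^2$. By \eqref{sh}, it gives $CK^9\theta$.
\item For the last two we use \eqref{U}. By \eqref{gnz} for $p_{x'}\mu$, the first part of $Y_{xx'}^{B_\tau^2}$ is controlled by \eqref{one}. After integration in $x'$, the second part is controlled by \eqref{sh}. We get $CK^{10}\theta$.
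\end{itemize}
Hence, by \eqref{en},
\begin{equation}\label{two}
\E_2\big[w(x)w(x')g_{xx'}^2\big]\le CK^{12}\theta.
\end{equation}

{\it Step 3: the inactive jumps.} By antisymmetry $\int p_xU_x\,dx=0$. So $L_Au=\dv U$, where
$$\dv U:=\sum_{x\in\gamma}U_x(\gamma\setminus x)-\int p_xU_x\,dx.$$
By \eqref{gnz}, $\E[\Phi\dv U]=\E_1[U_xD_x\Phi]$. Also, with $\kappa=\kappa(x,x')$,
$$D_x\dv U=U_x+\sum_{x'\in\gamma}(D_xU_{x'})(\gamma\setminus x')-\int p_{x'}\big[\kappa D_xU_{x'}+(\kappa-1)U_{x'}\big]dx'.$$
Taking $\Phi=\dv U$ and using \eqref{gnz} once more, we obtain
\begin{equation}\label{boch}
\|\dv U\|_2^2=\E_1[U_x^2]+\E_2[D_{x'}U_x\,D_xU_{x'}]+\E\iint p_xp_{x'}(1-\kappa)U_xU_{x'}\,dx\,dx'.
\end{equation}
By \eqref{w}, $a_A\le Cw$. By the symmetry of $\pi_{xy}$ and \eqref{one},
$$\EK_A(u)\le2\,\E_1\Big[g_x^2\int\one_Ac_{xy}\,dy\Big]\le C\,\E_1[Q^2w(x)g_x^2]\le CK^8\theta.$$
Since $|1-\kappa|\le C\psi$, the first and last terms of \eqref{boch} are at most $C\,\E_1[QU_x^2]$. By \eqref{U}, this is at most $CK^{11}\theta$.

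For the middle term, \eqref{U} gives
$$|D_{x'}U_x\,D_xU_{x'}|\le CQ^4\big(w(x')Y_{xx'}^A+w(x)Y_{x'x}^A\big).$$
In the first part of $Y_{xx'}^A$ we have $\nabla_{xy}g_{x'}=g_{yx'}-g_{xx'}$. By the symmetry of $\pi_{xy}(\gamma\cup x')$ and \eqref{two}, its contribution to $\E_2[w(x')Y^A_{xx'}]$ is at most
$$C\,\E_2\big[Q^2w(x)w(x')g_{xx'}^2\big]\le CK^{14}\theta.$$
On $\{Q\le K\}$, the second part contributes at most $CK\EK_A(u)$. So the middle term is at most $CK^{18}\theta$.\qed

\begin{theorem}\label{esa}
Under {\rm(M)}, the operator $(L,\FC)$ is essentially self-adjoint in $L^2(\mu)$, and its closure is $-H$.
\end{theorem}

\pf By Lemma~\ref{far} and \eqref{ibp}, $L$ maps $\FC$ into $L^2(\mu)$ and $-L\subset H$. Let $\bar L$ be the closure. By the monotone class theorem and dominated convergence, its domain contains all local functions, and $\bar L=L$ on them. By \eqref{lip}, the local functions $u_j(\cdot\cap B_n)$ have gradients bounded by $C_{j,R}e^{C\Theta}\psi_e(o)$. So dominated convergence shows that $u_j\in D(\bar L)$ and $\bar Lu_j=Lu_j$.

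By \eqref{lip} and Lemma~\ref{far}, the jumps outside $B_M^2$ contribute to $Lu_j$ a function of $L^2$-norm at most
$$C\|Z_j\|_4M^{-\delta/2}\le CR^{d+1}M^{-\delta/2}=C/R.$$
Moreover, $(1-L_{B_M^2})u_j\to F-L_Au$ in $L^2(\mu)$ as $j\to\infty$. By Lemma~\ref{main}, the distance from $F$ to the range of $1-\bar L$ is at most $C/K+C/R$. Let $R\to\infty$. Local functions are dense in $L^2(\mu)$, so this range is dense. Since $-L\ge0$, the theorem follows.\qed

\begin{rem}{\rm
The same proof shows that, under (M), the Glauber generator
$$\sum_{x\in\gamma}e^{sE(x,\gamma\setminus x)}\big(F(\gamma\setminus x)-F(\gamma)\big)+\int e^{-(1-s)E(y,\gamma)}D_yF\,dy$$
is essentially self-adjoint on $\FC$. This answers the question of \cite{LP} under (T) and (M). Regard a death or a birth as a jump to or from an extra point $\partial$ of unit mass, which belongs to every ball and every configuration and never changes $\gamma$. Put $p_\partial=1$, $a(x,\partial)=a(\partial,x)=1$ and $\psi(x,\partial)=w(\partial)=0$, and let $a$ vanish otherwise. The added points $x,x'$ still range over $X$. Then \eqref{pt}, \eqref{U} and Lemma~\ref{far} remain valid. The integral in $\dv U$ no longer vanishes, but it is exactly the birth term, so that again $L_Au=\dv U$.}
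\end{rem}

\section{Potentials of Lennard-Jones type}\label{s5}

In this section we assume (LJ), and $s\in[0,1]$ is arbitrary. An \emph{$r$-cluster} of $\gamma$ is a connected component of the graph which joins points at distance less than $r$. Let $n_0,n_1$ be integers to be chosen, and let
$$\eps=(n_0^{-3/2}\log R)^{-1/\alpha}.$$
Let $\omega(\gamma)$ be the union of those $\eps$-clusters of $\gamma$ which are not contained in $B_\tau$. We call its points \emph{frozen}, and apply Section~\ref{s3} with
$$\Lambda(\gamma)=\Lambda_\tau(\gamma)=\{y\in B_\tau:\operatorname{dist}(y,\omega(\gamma))\ge\eps\}.$$
This set increases with $\tau$ and depends only on $\gamma\cap B_{\tau+\eps}$. We have $\gamma\setminus\omega(\gamma)=\gamma\cap\Lambda(\gamma)$, and adding or removing a point of $\Lambda(\gamma)$ changes neither $\omega$ nor $\Lambda$. So the active jumps from $\gamma$ take a non-frozen particle to a point of $\Lambda(\gamma)$.

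Let $\Omega$ be the set of configurations such that
\begin{itemize}
\item[(i)] each ball of radius $\eps$ with center in $B_{M+1}$ contains at most $n_0$ points;
\item[(ii)] each $4\eps$-cluster which meets $B_{M+1}$ has at most $n_1$ points;
\item[(iii)] $\exp(b(n_1+2)S_{M+1})\le K$.
\end{itemize}
A subset of a configuration in $\Omega$ is in $\Omega$. For large $R$, (ii) gives $\Lambda(\gamma)\supset B_{\tau-1}$ on $\Omega$.

\begin{lem}\label{good}
One can choose $n_0,n_1$, independently of $R$, so that for large $R$:

{\rm1)} $\E[\one_{\Omega^c}\,e^{tS_{M+1}}]\le C_tM^{-5d/2}$ for each $t>0$;

{\rm2)} if $\gamma\in\Omega$, $y\in B_M$ and $\operatorname{dist}(y,\gamma)\ge\eps$, then $p_y(\gamma)\ge1/K$.
\end{lem}

\pf Let $\mathcal U(\eta)=\sum_{\{x,y\}\subset\eta}\phi(x,y)$. By \eqref{gnz} and \eqref{exp}, $k_\mu^{(n)}(\eta)\le C_ne^{-\mathcal U(\eta)}$.

If (i) fails, then $\gamma$ contains $n_0+1$ points in a ball of radius $\eps$. Their energy is at least $cn_0^2\eps^{-\alpha}=cn_0^{1/2}\log R$, with $c>0$ independent of $n_0$. If (ii) fails, then $\gamma$ contains a $4\eps$-connected set of $n_1+1$ points which meets $B_{M+1}$. Its energy is at least $cn_1n_0^{-3/2}\log R-C_{n_1}$. In each case the sets in question have volume at most $CM^d$. So for large $n_0$, and then large $n_1$, both events have probability at most $CM^{-6d}$. The same holds for (iii), by \eqref{S}. The Cauchy--Schwarz inequality and \eqref{S} now give 1).

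For 2), by (i) there are at most $Cn_0i^{d-1}$ points at a distance between $i\eps$ and $(i+1)\eps$ from $y$, as long as $i\eps<r_0$. Since $\alpha>d$,
$$E(y,\gamma)\le Cn_0\eps^{-\alpha}+bS_{M+1}\le Cn_0^{-1/2}\log R+\tfrac12\log K,$$
with $C$ independent of $n_0$. This is at most $\log K$ if $n_0$ is large.\qed

The next inequality expresses that a particle in a high-energy position always has room to leave it.

\begin{lem}[Hardy inequality]\label{hardy}
Let $\gamma\in\Omega$ and $|\eta|\le n_1+1$. Evaluate $\Lambda$, $p$ and $\pi$ at $\gamma\cup\eta$. Then, for $v\in\Lambda$ and measurable $h:\Lambda\to\R$,
$$p_v^{1-s}h(v)^2\le CK^2\int_\Lambda\pi_{vy}\big(h(y)-h(v)\big)^2dy+CK^3\int_{\Lambda\cap B(v,1)}p_yh(y)^2dy.$$
\end{lem}

\pf The $\eps$-neighborhood of the segment $\{v-tv/|v|:r_0/4\le t\le r_0/2\}$ lies in $B_\tau\cap B(v,r_0)$ (for $v=0$, take any direction). The segment contains a subsegment of length $c_1$ at distance at least $c_1$ from $\eta$, where $c_1>0$ depends only on $n_1$ and $r_0$. Since $4\eps n_1<c_1$, (ii) shows that the open balls of radius $2\eps$ around the points of $\gamma$ do not cover this subsegment.

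Let $Y$ be the ball of radius $\eps$ around an uncovered point. Then $Y\subset\Lambda\cap B(v,r_0)$ and $\int_Ydy\ge1/K$. By Lemma~\ref{good}, $p_y\ge1/(CK)$ on $Y$. Now
$$h(v)^2\le2K\int_Y\big[(h(y)-h(v))^2+h(y)^2\big]dy.$$
Multiply by $p_v^{1-s}$. In the first term use $p_v^{1-s}\le CK\pi_{vy}$, and in the second use $p_v^{1-s}\le CK\le CK^2p_y$.\qed

\begin{lem}\label{lj}
We have $\displaystyle\E\Big[\one_\Omega\int_{B_M}w(x)p_x^{1-s}g_x^2\,dx\Big]\le CK^9\theta$.
\end{lem}

\pf {\it Step 1: adding particles.} We consider two kinds of added sets $\eta$, each with a measure $\nu$ on $\Gamma$.
\begin{itemize}
\item[(m)] A mobile point: $\eta=\{x\}\subset B_\tau$, and $\nu=\one_{\{x\in\Lambda(\gamma)\}}\,p_x\,\mu$.
\item[(f)] A frozen set: $x\in\eta\subset B(x,1)$, $\tau-1\le|x|<M$, $|\eta|\le n_1+1$, and
$$\nu=\one_{\{\omega(\gamma\cup\eta)=\omega(\gamma)\cup\eta\}}\prod_{x'\in\eta}p_{x'}(\gamma\setminus\omega(\gamma))\,\mu.$$
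\end{itemize}
Write $\Lambda=\Lambda(\gamma)$ and $\Lambda'=\Lambda(\gamma\cup\eta)$. On the event in the definition of $\nu$, we have $\gamma\cap\Lambda\subset\Lambda'\subset\Lambda$ and $\Lambda\setminus\Lambda'\subset B(x,2)$. For $v\in\Lambda$, the configuration $\gamma\cup v$ lies in this event if and only if $\gamma$ does and $v\in\Lambda'$. So \eqref{gnz} gives
\begin{equation}\label{gnz2}
\int\nu(d\gamma)\sum_{v\in\gamma\cap\Lambda}\Phi(v,\gamma\setminus v)=\int\nu(d\gamma)\int_{\Lambda'}p_v(\gamma\cup\eta)\Phi(v,\gamma)\,dv.
\end{equation}
By (iii), $\nu\le K\mu$ on $\Omega$.

Let $L^\eta$ move the points of $\gamma\cap\Lambda$ within $\Lambda'$ at the rates $c_e(\gamma\cup\eta)$. By \eqref{gnz2}, it is symmetric for $\nu$. The function $G_\eta=u(\gamma\cup\eta)-u(\gamma)$ satisfies, $\nu$-a.e.,
\begin{equation}\label{Geq}
(1-L^\eta)G_\eta=F(\gamma\cup\eta)-F(\gamma)+(L^\eta-L_\tau)u+T_x.
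\end{equation}
Here $T_x=\int_\Lambda c_{xy}\nabla_{xy}u\,dy$ in case (m), and $T_x=0$ in case (f). We pair \eqref{Geq} with $G_\eta$ in $L^2(\nu)$. The left-hand side gives
$$\NN(\eta)=\int\nu(d\gamma)\Big[G_\eta^2+\frac12\iint_{\Lambda'\times\Lambda'}\pi_{vy}(\gamma\cup\eta)(\nabla_{vy}G_\eta)^2dv\,dy\Big]<\infty.$$
Put $\kappa_v=\prod_{x'\in\eta}\kappa(x',v)$. By \eqref{gnz2}, the term $(L^\eta-L_\tau)u$ gives
$$\int\nu(d\gamma)\int_{\Lambda'}dv\int_\Lambda dy\;\pi_{vy}\big[(\kappa_v\kappa_y)^{1-s}\one_{\Lambda'}(y)-\kappa_v\big]G_\eta(\gamma\cup v)\,\nabla_{vy}u.$$
By (T), the bracket is at most $C\kappa_v^{1-s}\psi_{vy}(x)$ in absolute value, and $\kappa_v\le C$. By Lemma~\ref{good}, the integral over $\Omega^c$ is at most $CR^dM^{-5d/2}\le CM^{-2d}$. By the Cauchy--Schwarz inequality, the integral over $\Omega$ is at most $C(K\I(x))^{1/2}(K\mathcal H)^{1/2}$, where
$$\mathcal H=\int_\Omega\nu(d\gamma)\int_{\Lambda'}\psi(x,v)\,p_v(\gamma\cup\eta)^{1-s}\,G_\eta(\gamma\cup v)^2dv.$$
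Apply Lemma~\ref{hardy} to $h(v)=G_\eta(\gamma\cup v)$, and \eqref{gnz2} to its last term. This gives
$$\mathcal H\le CK^2\NN(\eta)+CK^3\int\nu(d\gamma)\,G_\eta^2\sum_{y\in\gamma}\psi(x,y)\one_\Omega(\gamma\setminus y)\le CK^4\NN(\eta).$$
Therefore, with $B_F$ a fixed ball on which $F$ depends,
\begin{equation}\label{N}
\NN(\eta)\le CK^6\I(x)+CM^{-2d}+C\one_{B_F}(x)+2\Big|\int G_\eta T_x\,d\nu\Big|.
\end{equation}
In case (f) the last two terms vanish.

\smallskip
{\it Step 2: the points $x\in\Lambda$.} Put
$$\GG=\E\Big[\one_\Omega\int_\Lambda w(x)p_x^{1-s}g_x^2\,dx\Big],\qquad\NN_*=\int_{B_\tau}w(x)\NN(\{x\})\,dx,$$
with $\NN$ taken in case (m). Both are finite. In this case
$$\int G_\eta T_x\,d\nu=\E\Big[\one_\Lambda(x)\,g_x\int_\Lambda\pi_{xy}\nabla_{xy}u\,dy\Big].$$
Integrate \eqref{N} against $w(x)\,dx$. By the Cauchy--Schwarz inequality on $\Omega$, Lemma~\ref{good} on $\Omega^c$, and \eqref{sh},
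$$\NN_*\le CK^6\theta+C(K\GG\theta)^{1/2}.$$
On the other hand, Lemma~\ref{hardy} with $\eta=\varnothing$ and $h(x)=g_x$, together with \eqref{sh}, gives $\GG\le CK^2\theta+CK^3\NN_*$. The two inequalities imply
\begin{equation}\label{mob}
\GG\le CK^9\theta,\qquad\NN_*\le CK^6\theta.
\end{equation}

{\it Step 3: the points $x\notin\Lambda$.} Let $\gamma\in\Omega$ and $x\in B_M\setminus\Lambda$, so that $|x|\ge\tau-1$. Let $\chi$ be the set of points of $\gamma\cap\Lambda$ which become frozen when $x$ is added. It lies in one $4\eps$-cluster, so $|\chi|\le n_1$ and $\chi\subset B(x,1)$. With $\gamma_0=\gamma\setminus\chi$ and $\eta=\chi\cup x$, we have $\omega(\gamma_0\cup\eta)=\omega(\gamma_0)\cup\eta$ and
\begin{equation}\label{split}
g_x(\gamma)=G_\eta(\gamma_0)-\big(u(\gamma)-u(\gamma_0)\big).
\end{equation}

For the first term, we sum over all $\chi\subset\gamma\cap B(x,1)$ with these properties and apply \eqref{gnz} $|\chi|$ times. Then $\chi$ is integrated over a set of bounded volume, and $\gamma_0\in\Omega$ has the weight
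$$e^{-\mathcal U(\chi)}\prod_{v\in\chi}p_v(\gamma_0)\cdot p_x(\gamma_0\cup\chi)^{1-s}$$
with respect to $\mu$. With $\omega=\omega(\gamma_0)$, its ratio to the density of $\nu$ in case (f) is
$$e^{-\mathcal U(\chi)}\prod_{v\in\chi}p_v(\omega)\cdot p_x(\omega\cup\chi)^{1-s}\cdot p_x(\gamma_0\setminus\omega)^{-s}\le CK^2.$$
Here we used (iii) and Lemma~\ref{good}, 2), since $x$ is at distance at least $\eps$ from $\gamma_0\setminus\omega$. By \eqref{N} and \eqref{sh}, the first term of \eqref{split} contributes at most $CK^8\theta$.

The second term is the sum over $i\le|\chi|$ of $g_{v_i}(\gamma\setminus\{v_1,\dots,v_i\})$, where $\chi=\{v_1,v_2,\dots\}\subset\Lambda$. We bound $p_x^{1-s}$ by $K$, sum over all tuples $(v_1,\dots,v_i)$ in $\gamma\cap\Lambda\cap B(x,1)$, and apply \eqref{gnz}. By (iii), the resulting weight is at most $CK^2p_{v_i}$. Since $w(x)\le Cw(v_i)$, integration in $x,v_1,\dots,v_{i-1}$ leaves at most $CK^2\NN_*$. Now \eqref{mob} completes the proof.\qed

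\begin{theorem}\label{HW}
Under {\rm(LJ)}, $D(\EK)=W$ for every $s\in[0,1]$.
\end{theorem}

\pf Let $A$ be the set of inactive jumps in $B_M^2$, and $A'$ the set of all jumps outside $B_M^2$. On $\Omega$, each jump of $A$ has an end outside $B_{\tau-1}$. By symmetry, \eqref{w}, and Lemmas~\ref{good} and~\ref{lj},
$$\EK_A(u)\le CK\,\E\Big[\one_\Omega\int_{B_M}w(x)p_x^{1-s}g_x^2\,dx\Big]+C\theta\le CK^{10}\theta.$$
Let $\beta=(d+\delta/2)/(d+\delta)<1$. By \eqref{lip} and $|u_j|\le1$, we have $(D_xu_j)^2\le CZ_j^\beta(1+|x|)^{-d-\delta/2}$. By H\"older's inequality, $\E[\pi_{xy}Z_j^\beta]\le Ca(x,y)\|Z_j\|_1^\beta$. So, uniformly in $j$,
$$\EK_{A'}(u_j)\le CR^{d+1}\iint_{A'}a(x,y)(1+|x|)^{-d-\delta/2}dx\,dy\le CR^{d+1}M^{-\delta/2}=C/R.$$
Also, by \eqref{lip} and dominated convergence, $u_j(\cdot\cap B_n)\to u_j$ in $W$. Hence $u_j\in D(\EK)$.

Let $h\in W$ be orthogonal to $D(\EK)$. By \eqref{ibp} and truncation of $h$, we have $\la u,h\ra+\EK_\tau(u,h)=\la F,h\ra$. Letting $j\to\infty$ in $\EK_1(u_j,h)=0$, we obtain
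$$|\la F,h\ra|\le C\,\EK(h)^{1/2}\big(K^{-5}+R^{-1/2}\big).$$
Let $R\to\infty$. Then $h$ is orthogonal in $L^2(\mu)$ to all local functions, so $h=0$.\qed

\section{Uniqueness results}\label{s6}

A right-continuous $\Gamma$-valued process $(\XX_t)$ \emph{solves the martingale problem for} $(L,\FC)$ if, for each $F\in\FC$, the process $F(\XX_t)-\int_0^tLF(\XX_r)\,dr$ is a martingale. We can now state the main theorem.

\begin{theorem}\label{uniq}
Assume {\rm(G)} and {\rm(T)}, and let $\mu$ be any Gibbs measure satisfying the Ruelle bound.

{\rm1)} Let {\rm(M)} or {\rm(LJ)} hold. Then $D(\EK)=W$, and $\mathbf M$ with initial law $\mu$ solves the martingale problem for $(L,\FC)$. Let $\mathbf M'$ be any conservative Hunt process on $\Gamma$ which has $\mu$ as an invariant measure and, with initial law $\mu$, solves this problem. Then $\mathbf M'$ and $\mathbf M$ have the same law for $\mu$-a.e.\ starting point.

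{\rm2)} Let {\rm(M)} hold, and let $(\XX_t)$ be any solution of the martingale problem for $(L,\FC)$ such that $\XX_t$ has law $\varrho_t\mu$ with $\sup_t\|\varrho_t\|_2<\infty$. Then $(\XX_t)$ has the finite-dimensional distributions of $\mathbf M$ with initial law $\varrho_0\mu$.
\end{theorem}

\pf 1) Under (LJ), $D(\EK)=W$ by Theorem~\ref{HW}. Under (M), if $h\in W$ is orthogonal to $D(\EK)$, then $\la(1-L)F,h\ra=0$ for all $F\in\FC$, and $h=0$ by Theorem~\ref{esa}.

For $F\in\FC$ and bounded $f$, \eqref{ibp} gives $\frac d{dt}\la e^{-tH}F,f\ra=\la LF,e^{-tH}f\ra$. Together with the Markov property, this shows that $\mathbf M$ solves the martingale problem.

Now let $(\XX_t)$ be the process $\mathbf M'$ with initial law $\mu$, and let $\mathbf E$ be its expectation. We first identify its jumps. Choose $\varphi_1,\varphi_2,\ldots\in C_0(X)$ such that the maps $\la\varphi_i,\cdot\ra$ generate the Borel $\sigma$-algebra of $\Gamma$. By \cite[Theorem~II.2.42]{JS}, the martingale problem determines the semimartingale characteristics of $(\la\varphi_i,\XX_t\ra)_{i\le N}$. They are those of a pure jump process whose jump measure has the integrable compensator given by the rates $c_e(\XX_t)\,dt$. So $F(\XX_t)$ is piecewise constant for $F\in\FC$. Letting $N\to\infty$ and using the monotone class theorem, we get
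\begin{equation}\label{levy}
\mathbf E\sum_{t:\,\XX_t\ne\XX_{t-}}Z_t\,\Phi(\XX_{t-},\XX_t)=\mathbf E\int_0^\infty Z_t\sum_ec_e(\XX_t)\,\Phi(\XX_t,\XX_t^e)\,dt
\end{equation}
for predictable $Z\ge0$ and Borel $\Phi\ge0$. In particular, the process never jumps from or into a given $\mu$-null set, so below we need not distinguish a function from its Borel versions.

Let $p'_t$ be the semigroup of $\mathbf M'$. For $f\in C_{\mathrm b}(\Gamma)$, put $G=\int_0^\infty e^{-t}p'_tf\,dt$ and $Y_t=G(\XX_t)$. Then $Y$ is c\`adl\`ag, and $Y_t-\int_0^t(G-f)(\XX_r)\,dr$ is a square-integrable martingale. The predictable processes $Y_{t-}$ and $G(\XX_{t-})$ agree for a.e.\ $t$. By \eqref{levy}, they agree at all jump times of $\XX$. Hence
$$2\EK(G)\le\mathbf E\sum_{t\le1}(Y_t-Y_{t-})^2<\infty,$$
so that $G\in W=D(\EK)$. For $F\in\FC$,
$$F(\XX_1)Y_1-F(\XX_0)Y_0=\int_0^1F(\XX_{t-})\,dY_t+\sum_{t\le1}G(\XX_t)\big(F(\XX_t)-F(\XX_{t-})\big).$$
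Take expectations. By stationarity, \eqref{levy} and the symmetry of $\pi_{xy}$,
$$0=\la F,G-f\ra+\E\sum_ec_eG(\gamma^e)\nabla_eF=\EK_1(F,G)-\la F,f\ra.$$
Thus $G=(1+H)^{-1}f$. So the strongly continuous contraction semigroups $p'_t$ and $e^{-tH}$ on $L^2(\mu)$ coincide, and the assertion follows from the Markov property.

2) We follow the argument of \cite[Theorem~4.4.1]{EK}. By Theorem~\ref{esa} and the bound on $\varrho_t$, $G(\XX_t)+\int_0^tHG(\XX_r)\,dr$ is a martingale for every $G\in D(H)$. Take $G=(\lambda+H)^{-1}f$ with $f\in C_{\mathrm b}(\Gamma)$ and $\lambda>0$. If $Z$ is bounded and measurable with respect to the past at time $r$, then
$$\int_0^\infty e^{-\lambda t}\,\mathbf E[Zf(\XX_{r+t})]\,dt=\mathbf E[ZG(\XX_r)]=\int_0^\infty e^{-\lambda t}\,\mathbf E\big[Z\,(e^{-tH}f)(\XX_r)\big]dt.$$
Both integrands are right-continuous in $t$, so they are equal. Hence $(\XX_t)$ is a Markov process with semigroup $e^{-tH}$.\qed

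\section{Examples}\label{s7}

Let $X=\R^d$ and let $a$ satisfy (T). By \cite{Ruelle}, if $\phi$ is translation invariant, superstable and lower regular, and $e^{-\phi}-1$ is integrable, then tempered Gibbs measures exist for every $z>0$, and all of them satisfy the Ruelle bound. If such a potential is bounded and satisfies (T), then Theorem~\ref{esa} and both parts of Theorem~\ref{uniq} hold for all these measures and all $s\in[0,1]$.

Next, let $d=3$ and
$$\phi(x,y)=\beta\big(|x-y|^{-12}-|x-y|^{-6}\big),\qquad\beta>0.$$
Let $a$ be bounded below near the diagonal by a positive constant. Then (LJ) holds. So Theorem~\ref{uniq}, 1) applies for all $\beta$, $z$ and $s$, and all tempered Gibbs measures. This includes $s=1/2$, the case whose diffusion limit is the gradient dynamics \cite[Section~5.3]{KLR}. For $s\le1/q$, Theorem~\ref{esa} applies as well.

\begin{rem}{\rm
No mixing property of $\mu$ has been used. The indicator of a tail event has zero energy, so it belongs to $D(\EK)=W$ and is fixed by $e^{-tH}$. Thus, if $\mu$ is a mixture of phases, the dynamics never passes from one phase to another.}
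\end{rem}

Finally, we show that the local condition on $a$ in \cite{KLR}, namely that $\int a(x,y)\,dy$ is bounded for $x$ in compact sets, implies neither $D(\EK)=W$ nor essential self-adjointness. Let $X=\R$, $\phi=0$, $z=1$, so that $\mu$ is the Poisson measure. Let $I_j=[j,j+2^{-j}]$, $j\ge1$. Let $a=8^j$ on $I_j\times I_{j+1}$ and on $I_{j+1}\times I_j$, and $a=0$ elsewhere. Then $L\FC\subset L^2(\mu)$.

Let $h$ be the indicator of the event that $\gamma$ has no point in $\bigcup_jI_j$. Then $\E h=e^{-1}$ and $\EK(h)=0$. For $F\in\FC$, put $F_j=2^j\int_{I_j}F(\gamma\cup x)\,dx$. We have $F_j=F$ for large $j$, and $\sum_j2^{j-1}\|F_{j+1}-F_j\|_2^2\le\EK(F)$. Hence
$$\|h(F_1-F)\|_2^2\le2\,\EK(F).$$
By \eqref{gnz}, the map $F\mapsto hF_1$ is bounded on $L^2(\mu)$, so this inequality extends to $D(\EK)$. It fails for $F=h$. Thus $h\in W\setminus D(\EK)$. By the first lines of the proof of Theorem~\ref{uniq}, $(L,\FC)$ is then not essentially self-adjoint.

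\end{document}
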